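\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
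\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}
\title{The optimal level for congruences of parahoric group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ that splits over an at most $l$-ramified extension, and let $h$ be the integer part of the valuation of the different of its splitting field. We prove that the parahoric group schemes of $G$ and of its transfer to an $l$-close field are isomorphic modulo $\fp_F^m$ as soon as $l\geq m+h$. We also prove that this bound is best possible, for every residue characteristic and all $m,h\geq 1$.
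\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field, with valuation ring $\fO_F$, maximal ideal $\fp_F$ and valuation $v$ normalized by $v(F^\times)=\bbZ$. A second field $F'$ is \emph{$l$-close} to $F$ if we are given an isomorphism $\psi_l$ from Deligne's triple $\Tr_l(F)=(\fO_F/\fp_F^l,\fp_F/\fp_F^{l+1},\epsilon)$ to $\Tr_l(F')$. By \cite{Del84}, the two fields then have the same at most $l$-ramified extensions.

Let $G$ be a connected reductive group over $F$ that splits over such an extension. Ganapathy \cite{Gan19} constructs a corresponding group $G'$ over $F'$, and matches the facets $\cF$ of an apartment of $G$ with the facets $\cF'$ of an apartment of $G'$. Her main theorem is an isomorphism of truncated parahoric group schemes
\begin{equation}\label{main}
\cP_{\cF}\times_{\fO_F}\fO_F/\fp_F^m\;\cong\;\cP_{\cF'}\times_{\fO_{F'}}\fO_{F'}/\fp_{F'}^m
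\end{equation}
for $l$ large in terms of $m$ and $G$. In residue characteristic $2$ it is assumed there that $v(2)\geq 2m$ in both fields. This congruence underlies the extension of Kazhdan's Hecke algebra isomorphism \cite{Kaz86} to non-split groups in \cite{Gan22,Gan26}.

The size of $l$ is inherited from the theorem of Chai and Yu \cite{CY01} on N\'eron models of tori. The recent account \cite[Theorems 2.2 and 2.5]{Gan26} gives it as $l\geq m+3h_{CY}$, where $h_{CY}$ is the invariant of a maximal torus that controls the smoothening process in \cite[\S8]{CY01}. Aubert and Varma \cite{AV24} make explicit a further loss, which comes from the Herbrand function of the splitting field. They show that it is the only loss for tori that become induced over a tame extension. Other comparisons of parahoric group schemes across fields have been made by placing them in families; see \cite{PZ13} for tame groups, \cite{FHLR} for wildly ramified groups other than odd unitary groups in residue characteristic $2$, and \cite{BI26} for unramified groups.

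In this article we determine how large $l$ has to be. Let $\breve F$ be the completion of the maximal unramified extension of $F$, let $K$ be the splitting field of $G_{\breve F}$, and put
\[h(G)=\lfloor v(\mathfrak D_{K/\breve F})\rfloor ,\]
where $\mathfrak D$ is the different. This integer is $0$ exactly when $K/\breve F$ is tame. We prove the following.
\begin{enumerate}[(a),leftmargin=*]
\item If $l\geq m+h(G)$, then \eqref{main} holds, with no condition on $v(2)$ (Theorem \ref{thm:main}).
\item For every prime $p$ and all $m,h\geq1$, there are $(m+h-1)$-close fields of residue characteristic $p$, a group $G$ with $h(G)=h$, and a facet for which the two sides of \eqref{main} are not isomorphic (Theorem \ref{thm:sharp}).
\end{enumerate}
The groups considered in \cite{Gan19} are those that split over an at most $m$-ramified extension. For this class, it follows that $l=2m$ always suffices and that $l=2m-1$ does not (Corollary \ref{cor:2m}). Statement (b) excludes all isomorphisms, canonical or not. It concerns the class of groups with a given value of $h$; an individual group, such as an induced torus, may need less.

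Let us describe the proofs. The connected N\'eron model of a torus is the quotient of a Weil restriction by the kernel of a norm map. This kernel is a flat local complete intersection, so it lifts locally from $\fO_F/\fp_F^l$ to $\fO_{F'}$. An interpolation lemma moves the lift into the corresponding kernel over $F'$, and the only denominator that appears is the different. No smoothening is needed, and we do not use the theorem of Chai and Yu. The same lemma handles the root subgroups of wildly ramified unitary groups. We then follow the plan of \cite{Gan19}: we compare the group laws on big cells, and descend from $\breve F$ to $F$.

For (b), we construct an isogeny of tori whose effect on the Lie algebras of N\'eron models, modulo $\fp_F^m$, distinguishes characteristic $0$ from characteristic $p$. The computation is done with Witt vectors. We then build a reductive group from whose truncated parahoric group scheme this map of Lie algebras can be recovered.

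\section{Some review}\label{sec:review}

In Sections \ref{sec:review}--\ref{sec:qs}, the fields $F$ and $F'$ are complete and discretely valued with algebraically closed residue field. In Sections \ref{sec:et} and \ref{sec:sharp} the residue field is finite. A prime denotes the counterpart of an object over $F'$. We fix uniformizers $\pi,\pi'$ that correspond under $\psi_l$, and we identify $\fO_F/\pi^m$ with $\fO_{F'}/\pi'^m$ for $m\leq l$. The reduction modulo $\pi^m$ of an $\fO_F$-scheme $\mathcal X$ is written $\mathcal X^{(m)}$.

\subsection{Ramification}\label{ram}
Let $K/F$ be Galois of degree $e$ with group $\Gamma$. Let $t$ be a uniformizer of $K$, and write $\mathfrak D_{K/F}=\fp_K^d$. Put
\[c=\sum_{\gamma\neq1}v\Big(\frac{\gamma t}{t}-1\Big)=\frac{d-e+1}{e},\qquad \rho=\max_{\gamma\neq1}v\Big(\frac{\gamma t}{t}-1\Big),\qquad h=\Big\lfloor\frac de\Big\rfloor=\lceil c\rceil,\]
with $\rho=0$ if $K=F$. The number $c$ does not decrease when $K$ is enlarged. By \cite[Chapter IV]{Ser79}, the largest upper ramification break of a non-trivial extension $K/F$ is $c+\rho$. So $K/F$ is at most $l$-ramified, that is $\Gamma^l=1$, if and only if $l>c+\rho$. In that case the inverse Herbrand function takes the value $e(l-c)$ at $l$.

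\subsection{Deligne's theory}\label{del}
Assume $l>c+\rho$, and let $K'/F'$ correspond to $K/F$. We use the following facts from \cite[\S1, Th\'eor\`eme 2.8, \S\S3.4--3.5]{Del84}; see also \cite[\S2]{AV24}.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item $\Gal(K'/F')$ is identified with $\Gamma$, together with its ramification filtration. In particular $K'/F'$ has the same invariants $e,d,c,\rho$.
\item There is a uniformizer $t'$ of $K'$ such that the Eisenstein polynomials $P,P'$ of $t,t'$ have lower coefficients that correspond in $\fp_F/\fp_F^{l+1}$. Hence $t\mapsto t'$ defines a ring isomorphism $\iota:\fO_K/\pi^l\to\fO_{K'}/\pi'^l$ over $\psi_l$, and isomorphisms
\[\iota_i:\fp_K^i/\pi^l\fp_K^i\to\fp_{K'}^i/\pi'^l\fp_{K'}^i,\qquad t^iw\mapsto t'^i\iota(w)\qquad(i\in\bbZ).\]
They are compatible with products and inclusions, and $\iota_e(\pi)=\pi'$.
\item The maps induced by $\iota_i$ on $\fp_K^i/\fp_K^{i+e(l-c)}$ are canonical and $\Gamma$-equivariant. If $\psi_l$ and $K$ come by unramified base change from local fields and a Galois extension, these maps also intertwine corresponding lifts of Frobenius.
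\end{enumerate}
The full map $\iota$ need not be $\Gamma$-equivariant.

\subsection{Quasi-split groups and their parahoric group schemes}\label{qsrev}
Let $G_0$ be a pinned split reductive group over $\bbZ$ with root system $\tilde\Phi$, and let $\Gamma$ act on $G_0$ preserving the pinning. Twisting by this action gives quasi-split groups $G$ over $F$ and $G'$ over $F'$, with maximal tori $T$ and $T'$. We use for both groups the same Chevalley--Steinberg system $(x_\alpha)_{\alpha\in\tilde\Phi}$, defined over $\bbZ$. Taking the associated valuation as origin identifies both standard apartments with $\cA=(X_*(T^{ad})\otimes\mathbb R)^\Gamma$.

For an $F$-subspace $M\subset K$ and $s\in\mathbb R$, put $M_s=\{z\in M\mid v(z)\geq s\}$. This is a direct summand of the $\fO_F$-module $K_s$. Let $x\in\cA$. Let $a$ be a non-divisible relative root, $\alpha\in\tilde\Phi$ a root above it, and $L\subset K$ the field of definition of $\alpha$. The root subgroup scheme $\cU_a$ at $x$ is as follows \cite[\S\S4.1--4.3]{BT84}.

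\smallskip\noindent\textbf{Case I:} $2a$ is not a root. The root subgroup consists of the elements $\prod_\gamma x_{\gamma\alpha}(\gamma z)$ with $z\in L$, the product being over the $F$-embeddings of $L$ in $K$. In the coordinate $z$, the scheme $\cU_a$ is the affine space attached to the lattice $L_{-a(x)}$.

\smallskip\noindent\textbf{Case II:} $2a$ is a root. Then $L$ is a quadratic extension of a field $L^+$, with conjugation $z\mapsto\bar z$. The root subgroup consists of the elements
\[\prod_\gamma x_{\gamma\alpha}(\pm\gamma u)\,x_{\gamma(\alpha+\bar\alpha)}(\pm\gamma w)\,x_{\gamma\bar\alpha}(\pm\gamma\bar u),\qquad u,w\in L,\quad w+\bar w=u\bar u .\]
Here $\gamma$ runs over representatives of $\Gamma/\Gal(K/L^+)$, and the signs are the same for $G$ and $G'$. Let $L^0$ be the kernel of the trace $L\to L^+$. Let $\lambda\in L$ have maximal valuation among the elements of trace $1$, and put $\mu=-v(\lambda)/2\geq0$. In the coordinates $(u,\,w-\lambda u\bar u)$, the scheme $\cU_a$ is the affine space attached to $L_{-a(x)+\mu}\times L^0_{-2a(x)}$.

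\smallskip
The walls of $\cA$ are determined by the sets $v(L^\times)$ and, in Case II, by $v(\lambda)$ and $v(L^0\setminus\{0\})$.

Let $\cT$ be the connected N\'eron model of $T$, and let $\cU^\pm$ be the product of the $\cU_a$ over the positive, resp.\ negative, $a$. The parahoric group scheme $\cP_x$ is the unique smooth affine model of $G$ with connected fibers that contains $\cT$ and the $\cU_a$ as subgroup schemes, in such a way that multiplication $\cU^-\times\cT\times\cU^+\to\cP_x$ is an open immersion \cite[\S4.6]{BT84}.

\section{Tori over close local fields}\label{sec:tori}

In this section and the next we assume
\[l>c+\rho,\qquad 1\leq m\leq l-h .\]
Put $D=el-d$. Since $d\leq eh+e-1$, we have
\begin{equation}\label{D}
e(m-1)<D\leq el .
\end{equation}
Also $m\leq l-c$, so by (D3) the maps $\iota_i$ are $\Gamma$-equivariant modulo $\pi^m$.

\subsection{An interpolation lemma}
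A \emph{matched pair} $(A,A')$ consists of a flat $\fO_K$-algebra $A$, a flat and $t'$-adically complete $\fO_{K'}$-algebra $A'$, and an isomorphism $A/\pi^l\cong A'/\pi'^l$ over $\iota$. The modules $t^iA$ and $A\otimes_{\fO_F}\fp_K^i$ are then identified modulo $\pi^l$ with their counterparts. Congruences between primed and unprimed elements refer to these identifications. On $A\otimes_{\fO_F}\fp_K^i$ we let $\fO_K$ act through the first factor. For $\gamma\in\Gamma$ define
\[\ev_\gamma:A\otimes_{\fO_F}\fp_K^i\to t^iA,\qquad a\otimes z\mapsto a\,\gamma(z).\]
By flatness, an element is determined by its images under the $\ev_\gamma$.

\begin{lemma}\label{interp}
Let $(A,A')$ be a matched pair and let $b\in A\otimes_{\fO_F}\fp_K^i$. For each $\gamma\in\Gamma$, let $z'_\gamma\in t'^iA'$ be congruent to $\ev_\gamma(b)$ modulo $\pi^lt^i$. Then there is $b'\in A'\otimes_{\fO_{F'}}\fp_{K'}^i$ such that $\ev_\gamma(b')=z'_\gamma$ for all $\gamma$, and $b'\equiv b$ modulo $t^D(A\otimes\fp_K^i)$.
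\end{lemma}

\begin{proof}
Let $B=\fO_{K'}\otimes_{\fO_{F'}}\fO_{K'}=\fO_{K'}[X]$, where $X=1\otimes t'$. Choose $s_\gamma\in\fp_{K'}$ in the class $\iota_1(\gamma t)$. We first construct
\begin{equation}\label{Xtilde}
\tilde X\in X(1+t'^DB)\quad\text{with}\quad\ev_\gamma(\tilde X)=s_\gamma\ \text{ for all }\gamma .
\end{equation}

Let $Q(Y)=\prod_\gamma(Y-s_\gamma)$. The coefficients of $Y^j$ in $Q$ and in $P'$ both correspond under $\iota_{e-j}$ to the coefficient of $Y^j$ in $P$. So they differ by an element of $\pi'^l\fp_{K'}^{e-j}$.

Let $B^+=\fO_{K'}[X/t']\subset B[1/t']$. The element $X/t'$ is a root of $\prod_\gamma(Y-\gamma t'/t')$. Hence $B^+$ is finite over $\fO_{K'}$, we have $t'^{e-1}B^+\subset B\subset B^+$, and $X/t'$ is a unit of $B^+$. It follows that for every $z\in K'^\times$, the elements $1\otimes z$ and $z\otimes1$ differ by a unit of $B^+$. Write
\[P'(t'(1+Y))=t'^e\prod_\gamma\Big(Y+1-\frac{\gamma t'}{t'}\Big)=\sum_{j\geq1}b_jY^j .\]
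Then $v(b_1)=1+c$ and $v(b_j)\geq1+c-(j-1)\rho$. Put $\eta=t'^{D+e-1}$, so that $v(\eta)=l-c>\rho$. We get $v(b_1\eta)=l+1$, and $v(b_j\eta^j)>l+1$ for $j\geq2$. Together with the bound on $Q-P'$, this shows that
\[\pi'^{-l-1}Q\big(X(1+\eta Y)\big)\]
lies in $B^+[Y]$ and is congruent modulo $t'$ to $\beta_0+\beta_1Y$ with $\beta_1$ a unit. By Hensel's lemma it has a root $Y_0\in B^+$.

Set $\tilde X=X(1+\eta Y_0)$, which lies in $X(1+t'^DB)$. Now $\ev_\gamma(\tilde X)$ is a root of $Q$ congruent to $\gamma t'$ modulo $\eta t'$. By (D3), each $s_\gamma$ is congruent to $\gamma t'$ modulo $\eta t'$. The $\gamma t'$ are pairwise incongruent because $v(\eta)>\rho$. This proves \eqref{Xtilde}.

Write $b=\sum_{j=0}^{e-1}a_j\otimes t^{i+j}$, choose $a'_j\in A'$ congruent to $a_j$ modulo $\pi^l$, and put $b''=\sum_j a'_j\tilde X^{i+j}$. By \eqref{Xtilde}, $b''$ satisfies the congruence required of $b'$, and $z'_\gamma-\ev_\gamma(b'')\in\pi'^lt'^iA'$. Let
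\[\epsilon_\gamma=\prod_{\gamma_1\neq\gamma}\frac{X-\gamma_1t'}{\gamma t'-\gamma_1t'}\in t'^{-d}B\]
be the Lagrange idempotents. Since $t'^i\epsilon_\gamma$ is a unit multiple of $X^i\epsilon_\gamma$, we have $\pi'^lt'^i\epsilon_\gamma\in t'^DX^iB$. So $b'=b''+\sum_\gamma(z'_\gamma-\ev_\gamma(b''))\epsilon_\gamma$ has the required properties.
\end{proof}

\subsection{The norm map}
Let $T$ be any torus over $F$ that splits over $K$, with cocharacter lattice $\Lambda$. Let $\cT$ be its connected N\'eron model and $\ft$ the Lie algebra of $\cT$. Let $T'$ be the torus over $F'$ given by the same $\Gamma$-module. Put
\[\cR=\Res_{\fO_K/\fO_F}(\Lambda\otimes\bbG_m).\]
This is the connected N\'eron model of $\Res_{K/F}T_K$. The inclusion and the norm extend to homomorphisms $j:\cT\to\cR$ and $N:\cR\to\cT$. For a flat $\fO_K$-algebra $A$ we have $\cT(A)\subset\Lambda\otimes A^\times$, and
\begin{equation}\label{norm}
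N(g)=\prod_{\gamma}(\gamma\otimes\ev_\gamma)(g)\qquad\text{for }g\in\cR(A)=\Lambda\otimes(A\otimes_{\fO_F}\fO_K)^\times .
\end{equation}
We identify $\cR^{(m)}$ with $\cR'^{(m)}$ by means of $\iota$. This identification is $\Gamma$-equivariant.

\begin{lemma}\label{flat}
The morphism $N$ is faithfully flat, and is a local complete intersection.
\end{lemma}

\begin{proof}
The generic fiber of $N$ is surjective, and its kernel is a torus. By Steinberg's theorem this kernel has trivial $H^1$, so $N:T(K)\to T(F)$ is onto. As $T(K)/\cR(\fO_F)\cong\Lambda$, the group $\cT(\fO_F)/N\cR(\fO_F)$ is finitely generated. It maps onto the group of points of the cokernel of $N$ on the special fiber. That cokernel is a smooth connected commutative affine group over an algebraically closed field, so it must be trivial. Thus $N$ is faithfully flat on both fibers, and hence faithfully flat. Any morphism between smooth $\fO_F$-schemes is a local complete intersection.
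\end{proof}

\subsection{Congruences of N\'eron models}
Part (b) of the next theorem is used only in Section \ref{sec:sharp}.

\begin{theorem}\label{thm:tori}\leavevmode
\begin{enumerate}[(a),leftmargin=*]
\item There is a unique isomorphism $\tau_m:\cT^{(m)}\to\cT'^{(m)}$ with $\tau_m\circ N=N'$. It is functorial in $\Lambda$ and satisfies $j'\circ\tau_m=j$.
\item Let $\xi\in\ft\otimes\fO_K\subset\Lambda\otimes\fO_K$. Every $\xi'\in\Lambda\otimes\fO_{K'}$ that is congruent to $\xi$ modulo $\pi^l$ lies in $\ft'\otimes\fO_{K'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts come from one construction. For (a) take $C=\fO_K$, $y=1$ and $y'=1$. For (b) take $C=\fO_K[\varepsilon]/(\varepsilon^2)$, $y=1+\varepsilon\xi$ and $y'=1+\varepsilon\xi'$. In each case $y\in\cT(C)$, and $y'\in\Lambda\otimes C'^\times$ is congruent to $y$ modulo $\pi^l$.

By Lemma \ref{flat}, the closed fiber of the flat $C$-scheme $N^{-1}(y)$ is non-empty and is covered by open subschemes $\Spec A$ of $N^{-1}(y)$ of the form
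\[A=C[Y_1,\dots,Y_n]/(f_1,\dots,f_k),\]
with closed fiber of dimension $n-k$. Choose polynomials $f'_i$ over $C'$ congruent to the $f_i$ modulo $\pi^l$, and let $A'$ be the $t'$-adic completion of $C'[Y_1,\dots,Y_n]/(f'_1,\dots,f'_k)$. The $f'_i$ form a regular sequence along the closed fiber. So $A'$ is faithfully flat over $C'$, and $(A,A')$ is a matched pair.

Let $g\in\cR(A)$ be the tautological point, so that $N(g)=y$. For $\gamma\neq1$ choose $z'_\gamma\in\Lambda\otimes A'^\times$ congruent to $(1\otimes\ev_\gamma)(g)$ modulo $\pi^l$. Define $z'_1$ by the equation $\prod_\gamma(\gamma\otimes1)(z'_\gamma)=y'$. By \eqref{norm}, $z'_1$ is congruent to $(1\otimes\ev_1)(g)$ modulo $\pi^l$. Apply Lemma \ref{interp}, with $i=0$, to the coordinates of $g$ in a basis of $\Lambda$. The resulting elements are units, since $D\geq1$ and $A'$ is complete. We obtain
\begin{equation}\label{gprime}
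g'\in\cR'(A'),\qquad N'(g')=y',\qquad g'\equiv g\pmod{t^D}.
\end{equation}

In case (b), \eqref{gprime} shows that the homomorphism $\fO_{F'}[\cT']\to C'[1/t']$ defined by $y'$ takes values in $A'\cap C'[1/t']$. This intersection is $C'$ by faithful flatness. So $y'\in\cT'(C')$, which is the assertion.

In case (a), let $\cK$ and $\cK'$ be the kernels of $N$ and $N'$. Let $\varphi$ be a function on $\cR^{(m)}=\cR'^{(m)}$ that vanishes on $\cK'^{(m)}$. By \eqref{gprime} and \eqref{D}, its restriction to $\cK^{(m)}$ becomes zero after base change along
\[\fO_F/\pi^m\to\fO_K/t^{e(m-1)+1}.\]
This ring homomorphism is injective and $\cK$ is flat over $\fO_F$, so the restriction is itself zero. Thus $\cK^{(m)}\subset\cK'^{(m)}$, and equality holds by symmetry. Since $\cT^{(m)}=\cR^{(m)}/\cK^{(m)}$ by Lemma \ref{flat}, we obtain $\tau_m$. The remaining claims can be checked after composing with the epimorphism $N$. Functoriality is then clear, and $j'\circ\tau_m=j$ holds because $j\circ N$ is the product of the automorphisms $\gamma\in\Gamma$ of $\cR$.
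\end{proof}

\section{Parahoric group schemes over close local fields; quasi-split descent}\label{sec:qs}

We keep the assumptions of Section \ref{sec:tori} and the notation of Section \ref{qsrev}.

\subsection{The apartments}
For $z\in K^\times$ and $z'\in K'^\times$, write $z\sim z'$ if they have the same valuation $i/e$ and $\iota_i(z)\equiv z'$ modulo $\pi'^m\fp_{K'}^i$. This relation is compatible with products, with inverses and with the action of $\Gamma$. In particular, for an intermediate field $L$, the uniformizers $t_L=N_{K/L}(t)$ and $t'_{L'}=N_{K'/L'}(t')$ satisfy $t_L\sim t'_{L'}$.

\begin{lemma}\label{trace}
Let $F\subset L^+\subset L\subset K$ with $[L:L^+]=2$. Let $z\in L^\times$ have trace $z+\bar z=n\in\{0,1\}$. Then there is $z'\in L'$ of trace $n$ with $z\sim z'$.
\end{lemma}

\begin{proof}
Let $v(z)=i/e$. If $n=1$ then $i\leq0$, so $n\in\fp_K^i$ in both cases. Let $H=\Gal(K/L)$ and $\gamma_0\in\Gal(K/L^+)\setminus H$. The element $\ev_\gamma(1\otimes z)=\gamma z$ depends only on $\gamma H$, and $\gamma z+\gamma\gamma_0z=n$. The cosets of $H$ fall into pairs $\{\gamma H,\gamma\gamma_0H\}$. Making one choice for each pair, we find $z'_\gamma$ in the class $\iota_i(\gamma z)$, depending only on $\gamma H$, with $z'_\gamma+z'_{\gamma\gamma_0}=n$.

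Apply Lemma \ref{interp} with $(A,A')=(\fO_K,\fO_{K'})$ and $b=1\otimes z$. The resulting element $b'$ is fixed by $1\otimes H$ and satisfies $b'+(1\otimes\gamma_0)b'=n$. Write $b'=\sum_{k=0}^{e-1}t'^k\otimes w_k$ and take $z'=w_0$. Then $z'$ lies in $L'$ and has trace $n$. By \eqref{D}, an element of $t'^D\fO_{K'}$ has its coefficient of $t'^0$ in $\pi'^m\fO_{F'}$. Hence $z\sim z'$.
\end{proof}

The lemma also applies with $F$ and $F'$ exchanged. So in Case II we may choose $\lambda\sim\lambda'$, and non-zero elements $\delta\in L^0$, $\delta'\in L'^0$ with $\delta\sim\delta'$. It follows that $G$ and $G'$ define the same walls, and hence the same facets, in $\cA$.

\subsection{The root subgroup schemes}\label{roots}
Fix $x\in\cA$. For $\alpha\in\tilde\Phi$, let $\mu_\alpha$ be the number $\mu$ of Case II if $\alpha$ lies above a multipliable root, and let $\mu_\alpha=0$ otherwise. Put
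\[n_\alpha=\lceil e(\mu_\alpha-\alpha(x))\rceil,\qquad n_0=0 .\]
Then
\begin{equation}\label{concave}
n_\alpha\leq\sum_i n_{\beta_i}\qquad\text{whenever }\alpha=\sum_i\beta_i,\ \ \alpha\in\tilde\Phi\cup\{0\},\ \beta_i\in\tilde\Phi .
\end{equation}
Indeed, it is enough to see that $\mu_\alpha\leq\sum\mu_{\beta_i}$ when $\mu_\alpha>0$. In that case $\alpha$ has the form $\pm(\epsilon_k-\epsilon_0)$ in a component of type $A_{2n}$ with standard coordinates $\epsilon_{-n},\dots,\epsilon_n$. Some $\beta_i$ must lie in this component and involve $\epsilon_0$. It has the same fields $L$ and $L^+$ as $\alpha$, so $\mu_{\beta_i}=\mu_\alpha$.

We now use the homogeneity argument by which Bruhat and Tits construct models of split groups \cite[\S\S3.2, 3.9]{BT84}. Let $\mathbf t$ be an indeterminate, and use the coordinate $z_\alpha$ given by $x_\alpha(\mathbf t^{n_\alpha}z_\alpha)$ on each root group of $G_0$. By \eqref{concave}:
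\begin{itemize}
\item[($*$)] An integral polynomial in the original root coordinates that is homogeneous of weight $\alpha\in\tilde\Phi\cup\{0\}$ equals $\mathbf t^{n_\alpha}$ times a polynomial in the $z_\beta$ over $\bbZ[\mathbf t]$.
\end{itemize}
Let $\Psi$ be the set of positive roots, the set of negative roots, or the set of roots above $\{a,2a\}$. By ($*$), the group law on $\prod_{\alpha\in\Psi}x_\alpha(\mathbf t^{n_\alpha}z_\alpha)$ and the changes in the order of the factors are defined over $\bbZ[\mathbf t]$. Specialize $\mathbf t$ to $t$ and apply $\Res_{\fO_K/\fO_F}$. We obtain $\fO_F$-group schemes $\cV^+$, $\cV^-$ and $\cV_a$, on which $\cR$ acts. The underlying scheme of each is the affine space attached to $\bigoplus_{\alpha\in\Psi}\fp_K^{n_\alpha}$. The map $\iota$ identifies their reductions modulo $\pi^m$, and the actions of $\cR^{(m)}$, with the corresponding objects over $F'$.

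\begin{lemma}\label{rootlemma}
The inclusion of generic fibers extends to a closed immersion $\cU_a\to\cV_a$, and $\cU_a^{(m)}=\cU_a'^{(m)}$ inside $\cV_a^{(m)}=\cV_a'^{(m)}$. The same holds for $\cU^\pm\to\cV^\pm$.
\end{lemma}

\begin{proof}
Put $s=-a(x)$. The formulas of Section \ref{qsrev} and the definition of $n_\alpha$ show that the inclusion extends to a morphism. In Case I its $\alpha$-coordinate is the inclusion of the direct summand $L_s\subset K_s$. In Case II its coordinates at $\alpha$ and $\alpha+\bar\alpha$ are, up to sign,
\[L_{s+\mu}\times L^0_{2s}\to K_{s+\mu}\times K_{2s},\qquad(u,w^0)\mapsto(u,\,w^0+\lambda u\bar u).\]
So the morphism is a closed immersion in both cases.

The lattices in $L$ that occur have $\fO_F$-bases consisting of powers of $t_L$, and $L^0_{2s}$ has a basis consisting of elements $\delta t_{L^+}^i$. In these bases each coordinate of $\cU_a\to\cV_a$ is a polynomial whose terms have coefficients
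\[\pm\gamma(t_L^i),\qquad\pm\gamma(\delta t_{L^+}^i),\qquad\pm\gamma(\lambda t_L^i\bar t_L^{\,k})\qquad(\gamma\in\Gamma).\]
Each of these is related by $\sim$ to its counterpart. So the two immersions are given by the same formulas modulo $\pi^m$. Taking products over $a$ gives the last assertion.
\end{proof}

\subsection{The group law}

\begin{theorem}\label{thm:qs}
Let $G$ be split over the at most $l$-ramified extension $K/F$, and let $l\geq m+h$. For each $x\in\cA$ there is a unique isomorphism of group schemes
\[p_m:\cP_x^{(m)}\to\cP_x'^{(m)}\]
that restricts to $\tau_m$ on $\cT^{(m)}$ and to the identification of Lemma \ref{rootlemma} on each $\cU_a^{(m)}$.
\end{theorem}

\begin{proof}
The prescribed maps give an isomorphism of the big cells modulo $\pi^m$. A rational homomorphism between smooth separated group schemes extends uniquely to a homomorphism \cite[XVIII, Proposition 2.3]{SGA3}; compare \cite[\S5.1, Proposition 3]{BLR}. The fibers here are irreducible. So it suffices to show that the isomorphism of big cells respects multiplication on some neighborhood of $(1,1)$.

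Near $(1,1)$, multiplication is expressed through the group laws of $\cT$ and $\cU^\pm$, the action of $\cT$ on $\cU^\pm$, and the exchange map
\[\cU^+\times\cU^-\dashrightarrow\cU^-\times\cT\times\cU^+,\]
which rewrites a product $u^+u^-$ in the big cell. The group laws are respected by construction. The action of $\cT$ is the restriction, along $j$, of the action of $\cR$ on $\cV^\pm$. It is respected because $j'\circ\tau_m=j$.

The exchange map of $G$ is that of the simply connected cover of $G^{der}$, followed by $\cT^{sc}\to\cT$. As $\tau_m$ is functorial, we may assume that $G$ is simply connected. Then $T$ is a product of tori $\Res_{L/F}\bbG_m$, so $j:\cT\to\cR$ is a closed immersion.

The big cell of $G_0$ is the non-vanishing locus of a function $\Delta\in\bbZ[G_0]$, the product of the principal minors. It satisfies $\Delta(1)=1$ and is invariant under conjugation by the maximal torus. Hence each root or torus coordinate of the exchange map of $G_0$ is an integral polynomial of the corresponding weight, divided by a power of $\Delta(u^+u^-)$. By ($*$), this map is defined over $\bbZ[\mathbf t]$ in the coordinates $z_\alpha$, on the open set where $\Delta$ is invertible. Specializing and restricting scalars gives a map
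\[\cV^+\times\cV^-\dashrightarrow\cV^-\times\cR\times\cV^+,\]
defined near the identity section, whose reduction modulo $\pi^m$ is the same for $F$ and $F'$. Its restriction to $\cU^+\times\cU^-$ is the exchange map of $\cP_x$, since this is so on the generic fiber. Finally, $\cU^-\times\cT\times\cU^+\to\cV^-\times\cR\times\cV^+$ is a closed immersion, compatible with our identifications modulo $\pi^m$. So the two exchange maps agree near the identity.
\end{proof}

\section{Parahoric group schemes over close local fields; \'etale descent}\label{sec:et}

From now on $F$ and $F'$ are $l$-close local fields with finite residue field, and $\sigma$ is the Frobenius of $\breve F/F$. Let $G$ be a connected reductive group over $F$ that splits over an at most $l$-ramified extension. We apply the previous sections to $\breve F$ and the splitting field $K$ of $G_{\breve F}$.

We recall the definition of $G'$ from \cite[\S\S3, 5]{Gan19}. The quasi-split inner form $G_q$ of $G$ is given by a Galois action on a pinned group $G_0$, and Deligne's isomorphism of Galois groups yields $G'_q$. The group $G$ is the form of $G_{q,\breve F}$ with Frobenius
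\[\sigma_*=\Ad\big(N(\chi(t))\,\tilde w\big)\circ\sigma .\]
Here $\chi\in X_*(T^{ad})$, the element $\tilde w\in G_0^{ad}(\bbZ)$ is the Tits representative of an element of the Weyl group over $\breve F$, and $N(\chi(t))\tilde w$ stabilizes a $\sigma$-stable alcove. The group $G'$ is defined by the same formula with $t'$ in place of $t$. (In \cite[\S2.5]{Gan26} this element is multiplied by a point of $\cT^{ad}(\fO_{\breve F})$ to make it a continuous cocycle. By Lang's theorem this only conjugates $\sigma_*$ by such a point, which acts trivially on $\cA$.)

The maps $\sigma_*$ and $\sigma'_*$ act in the same way on $\cA$. Their fixed set is an apartment both of $G$ over $F$ and of $G'$ over $F'$. This gives the correspondence $\cF\leftrightarrow\cF'$ of facets.

\begin{theorem}\label{thm:main}
Let $m\geq1$ and $l\geq m+h(G)$. For every facet $\cF$ in $\cA^{\sigma_*}$, the isomorphism of Theorem \ref{thm:qs} descends to an isomorphism of group schemes $\cP_\cF^{(m)}\cong\cP_{\cF'}^{(m)}$ over $\fO_F/\fp_F^m$. In particular $\cP_\cF(\fO_F/\fp_F^m)\cong\cP_{\cF'}(\fO_{F'}/\fp_{F'}^m)$.
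\end{theorem}

\begin{proof}
Let $x\in\cF$. The affine ring of $\cP_\cF^{(m)}$ is the ring of $\sigma_*$-invariants in that of $\cP_x^{(m)}$. So we must show that $p_m\circ\sigma_*=\sigma'_*\circ p_m$. By the uniqueness in Theorem \ref{thm:qs}, it suffices to check this on $\cT^{(m)}$ and on each $\cU_a^{(m)}$.

Choose corresponding lifts $\tilde\sigma,\tilde\sigma'$ of Frobenius to $K,K'$. Extend $\sigma_*$ to a $\tilde\sigma$-semilinear automorphism $\vartheta$ of $G_K=G_{0,K}$, and define $\vartheta'$ likewise. They act in the same way on $X_*(T)$ and on $\tilde\Phi$. Moreover
\[\vartheta(x_\alpha(z))=x_{\vartheta\alpha}(c_\alpha\,\tilde\sigma z),\]
where $c_\alpha$ is a sign times a monomial in the conjugates $\gamma t$, and $c'_\alpha$ is given by the same expression in $t'$. Hence $c_\alpha\sim c'_\alpha$. Since $\vartheta$ fixes $x$ and $\mu_{\vartheta\alpha}=\mu_\alpha$, we have $c_\alpha\fp_K^{n_\alpha}=\fp_K^{n_{\vartheta\alpha}}$.

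Thus $\vartheta$ induces semilinear isomorphisms $\cR\to\cR$ and $\cV_a\to\cV_{\vartheta a}$. By (D3), they agree modulo $\pi^m$ with those induced by $\vartheta'$. They are compatible with $\sigma_*$ under the epimorphism $N:\cR\to\cT$ and the closed immersions $\cU_a\to\cV_a$. These maps define $p_m$ on $\cT^{(m)}$ and on $\cU_a^{(m)}$, so the theorem follows.
\end{proof}

\section{Optimality of the bound}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $p$ be a prime, let $m,h\geq1$, and put $l=m+h-1$. There are $l$-close local fields $F,F'$ of characteristics $0$ and $p$, and a quasi-split connected reductive group $G$ over $F$, with the following properties. The group $G$ splits over an at most $h$-ramified extension, $h(G)=h$, and for the facet $\cF$ containing the origin the group schemes $\cP_\cF^{(m)}$ and $\cP_{\cF'}^{(m)}$ are not isomorphic, even over $\fO_{\breve F}/\pi^m$.
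\end{theorem}

We first reduce the theorem to a question about tori. In this section a lower-case Gothic letter denotes the Lie algebra of the N\'eron model of a torus, taken over the completed maximal unramified extension. We write $\bar k$ for the residue field of $\breve F$.

\subsection{Recovering subtori from a parahoric group scheme}

\begin{proposition}\label{encode}
Let $F,F'$ be $l$-close and let $m\leq l$. Let $\tilde K/F$ be a finite, at most $l$-ramified Galois extension. Let $Z$ be an $F$-torus that splits over $\tilde K$, and let $(Z_i)$ be a non-empty finite family of non-trivial subtori, each a direct factor of $Z$. Then there is a quasi-split group $G$ with splitting field $\tilde K$ and the following property. If $\cP$ is its parahoric group scheme at the origin, every isomorphism $\cP^{(m)}\to\cP'^{(m)}$ over $\fO_{\breve F}/\pi^m$ induces an isomorphism $\fz/\pi^m\to\fz'/\pi'^m$ that carries $\fz_i/\pi^m$ onto $\fz'_i/\pi'^m$ for all $i$.
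\end{proposition}

\begin{proof}
The connected N\'eron model $\cZ_i$ is a direct factor of $\cZ$. Let $s_i=\dim Z_i$, and let
\[N_i:\cR_i=\Res_{\fO_{\tilde K}/\fO_F}\bbG_m^{s_i}\to\cZ_i\]
be the norm map. It is faithfully flat and a local complete intersection, by Lemma \ref{flat} applied over $\breve F$. By a \emph{test ring} we mean a local Artin $\fO_{\breve F}/\pi^m$-algebra with residue field $\bar k$.

Let $C=(\fO_{\breve F}/\pi^m)[\varepsilon]/(\varepsilon^2)$, and view an element $\xi\in\fz_i/\pi^m$ as a point of $\cZ_i(C)$. Take the local ring of $N_i^{-1}(\xi)$ at the identity of the closed fiber, and divide it by lifts of a system of parameters of that fiber. The fiber is Cohen--Macaulay, so we get a test ring $A_\xi$ that is faithfully flat over $C$. It comes with a point $g_\xi\in\cR_i(A_\xi)$ above $\xi$ that is trivial in $\cR_i(\bar k)$. Such a point is killed by a power of $p$. Let $\xi$ run through a basis of $\fz_i/\pi^m$, and do the same over $F'$. Choose pairwise distinct integers $d_i\geq3$ such that $d_i$ kills all the points obtained for the index $i$.

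Define
\[\cP=\Big(\cZ\times\prod_i\Res_{\fO_{\tilde K}/\fO_F}\GL_{d_i}^{s_i}\Big)\Big/\prod_i\cR_i,\]
where $g\in\cR_i$ is embedded as $N_i(g)^{-1}$ in $\cZ$ and as a tuple of scalar matrices in the $i$-th factor. This is a central extension of $\prod_i\Res_{\fO_{\tilde K}/\fO_F}\PGL_{d_i}^{s_i}$ by $\cZ$. Hence it is smooth and affine with connected fibers, and the center of $\cP^{(m)}$ is $\cZ^{(m)}$. Its generic fiber $G$ is quasi-split with splitting field $\tilde K$. The diagonal subgroup of $\cP$ is isomorphic to $\cZ\times\prod_i\cR_i^{d_i-1}$, which is a connected N\'eron model. Together with the standard root subgroups it gives an open cell, so $\cP$ is the parahoric group scheme at the origin. The same construction over $F'$ gives the same based root datum with Galois action, so it gives $G'$ and $\cP'$.

Let $\varphi:\cP^{(m)}\to\cP'^{(m)}$ be an isomorphism over $\fO_{\breve F}/\pi^m$. It preserves centers, so it induces $\fz/\pi^m\cong\fz'/\pi'^m$. The quotient of $\cP_{\bar k}$ by its radical is $\prod_iS_i$, where $S_i$ is a power of $\PGL_{d_i}$. As the $d_i$ are distinct, $\varphi$ takes $S_i$ to $S'_i$.

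For a test ring $A$, let $H_i(A)$ be the image of $\SL_{d_i}(A\otimes_{\fO_F}\fO_{\tilde K})^{s_i}$ in $\cP(A)$. It is a normal subgroup that maps onto $S_i(\bar k)$. It is perfect, because it is generated by elementary matrices and $d_i\geq3$. The kernel of $\cP(A)\to\prod_iS_i(\bar k)$ is solvable. So $H_i(A)$ is the last term of the derived series of the preimage of $S_i(\bar k)$, and therefore $\varphi(H_i(A))=H'_i(A)$. From the definition of $\cP$,
\[H_i(A)\cap\cZ(A)=\{N_i(g)\mid g\in\cR_i(A),\ g^{d_i}=1\}\subset\cZ_i(A).\]
Each basis vector $\xi$ lies in this group for $A=A_\xi$. So $\varphi(\xi)\in\cZ'_i(A_\xi)$. Since $C\to A_\xi$ is injective, $\varphi(\xi)\in\fz'_i/\pi'^m$. The opposite inclusion follows by symmetry.
\end{proof}

\subsection{Lie algebras of N\'eron models and Witt vectors}
We write $W$ for $p$-typical Witt vectors, $W_s$ for those of length $s$, $\mathsf V$ for Verschiebung and $[z]$ for the Teichm\"uller representative. The next lemma applies Cartier's method of curves to the N\'eron model. A different description of the Lie algebra is given by de Shalit in the appendix to \cite{CY01}.

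\begin{lemma}\label{witt}
Let $E$ be complete and discretely valued with residue field $\bar k$. Let $T$ be a torus over $E$ with character lattice $M$, split by a Galois extension $K$ with group $\Gamma$. Then $\ft$ is the image of the map
\[\Hom_\Gamma(M,W(\fO_K))\to\Hom_\Gamma(M,\fO_K)\]
given by the zeroth Witt component.
\end{lemma}

\begin{proof}
Let $R=\fO_E[[Y]]$, and let $\varpi$ be a uniformizer of $E$. As $\cT$ is smooth, $\ft$ is the set of derivatives at $Y=0$ of the points $g\in\cT(R)$ with $g(0)=1$. Such a point gives an element of $\Hom_\Gamma(M,1+Y\fO_K[[Y]])$.

Conversely, an element of this group is a point $g\in T(R[1/\varpi])$. The discrete valuation ring $R_{(\varpi)}$ has uniformizer $\varpi$, and its residue field is separable over $\bar k$. So $g$ extends to an $R_{(\varpi)}$-point of the lft N\'eron model \cite[\S10.1, Proposition 3]{BLR}. The characters take unit values on $g$, so this point lies in the N\'eron model of finite type, which is affine. As $R=R[1/\varpi]\cap R_{(\varpi)}$ and $g(0)=1$, we get $g\in\cT(R)$.

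Finally, for $\bbZ_{(p)}$-algebras $A$, the group $1+YA[[Y]]$ is functorially a product of copies of $W(A)$. The coefficient of $Y$ is, up to sign, the zeroth component of the first factor \cite[\S17]{Haz78}. The lemma follows.
\end{proof}

\subsection{An isogeny of tori}
Fix $p,m,h$ and $l=m+h-1$. Choose $\nu\in\{4,5\}$ and $b\in\{\nu h-1,\nu h-2\}$, both prime to $p$. Choose $q=p^n\geq3b$ with $n\geq2$. Put $r=b/\nu$ and $c_0=r(1-1/q)$. Then
\begin{equation}\label{numbers}
r<h\leq l,\qquad\frac{3r}{q}\leq\frac1\nu,\qquad m+c_0-l\geq1-\frac{7}{3\nu}>\frac1\nu .
\end{equation}
Let $\bbZ_q=W(\bbF_q)$. Let $F=\bbZ_q[1/p](\pi)$ with $\pi^l=p$, and let $F'=\bbF_q((\pi'))$. These fields are $l$-close. Let $E=F(\varpi)$ and $E'=F'(\varpi')$, where $\varpi^\nu=\pi$ and $\varpi'^\nu=\pi'$. They are $\nu l$-close, compatibly with Deligne's isomorphism for $F$ \cite[\S3.4]{Del84}. We keep the normalization $v(\pi)=v(\pi')=1$.

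The equation
\[y^q-y=\varpi'^{-b}\]
defines a totally ramified Galois extension $E'(y)/E'$ with $v(y)=-r/q$. Its group is $\Gamma=\{\gamma_a\mid a\in\bbF_q\}$, where $\gamma_ay=y+a$. Its only ramification break is $b<\nu l$, so it corresponds to an extension of $E$. Let $\tilde K$ be the Galois closure over $F$ of the latter. Let $K/\breve E$ and $K'/\breve E'$ be the two $\Gamma$-extensions after unramified base change.

The higher ramification subgroups are normal in the absolute Galois group of $F$, and $E/F$ is tame. So the largest break of $\tilde K/F$ is $r$, and $\tilde K/F$ is at most $h$-ramified. By transitivity of the different, the invariant $c$ of $\tilde K\breve F/\breve F$ is at least $c_0$. Hence
\begin{equation}\label{hvalue}
h-1<c_0\leq c\leq r<h,\qquad\text{and so}\qquad\lceil c\rceil=h .
\end{equation}

Let $\Gamma$ act on functions $\phi:\bbF_q\to\bbZ_q$ by $(\gamma_a\phi)(z)=\phi(z+a)$. Let $M_1$ be the set of $\phi$ whose $j$-th Witt component is given by a polynomial $f_j$ of degree $<p^j$, for each $0\leq j<n$. The Witt addition and multiplication polynomials are isobaric, so $M_1$ is a $\bbZ_q[\Gamma]$-lattice. The $f_j$ are unique, and
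\begin{equation}\label{taut}
M_1\to W_n(K'),\qquad\phi\mapsto(f_0(y),\dots,f_{n-1}(y))
\end{equation}
is $\bbZ_q[\Gamma]$-linear. Let $M_2\subset M_1$ be the sublattice on which the constant $f_0$ vanishes. It contains all functions with values in $q\bbZ_q$. The constant function $\one$ lies in $M_1$, and $p\one$ lies in $M_2$.

Choose an algebraic integer $\theta\in\bbZ_q$ of degree $n$ whose residue generates the field $\bbF_q$. Then $\bbZ[\theta]\otimes\bbZ_p=\bbZ_q$. The $\bbZ[\theta]$-valued functions in $M_i$ form a $\bbZ[\Gamma]$-lattice with $p$-adic completion $M_i$. Let $T_i$ over $E$ and $T'_i$ over $E'$ be the tori with this character lattice, for $i=1,2$. The inclusion $M_2\subset M_1$ gives an isogeny $T_1\to T_2$.

We view $\ft_i$ inside $\Hom_\Gamma(M_i,\fO_K)$. It is a module over $\bbZ_q\otimes_{\bbZ_p}\fO_{\breve E}\cong\fO_{\breve E}^{\,n}$, so the $\bbZ_q$-linear maps in $\ft_i$ form a direct summand $\ft_i^{\lin}$. The map in Lemma \ref{witt} is linear over $\bbZ_q\otimes_{\bbZ_p}\bbZ_q$, and so respects these decompositions. Thus $(\ft'_i)^{\lin}$ consists of the zeroth components of the $\bbZ_q[\Gamma]$-linear maps $M_i\to W(\fO_{K'})$.

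For $w=(w_0,w_1,\dots)$ a Witt vector of length at least $s$ over $K'$ or its perfection, put
\[v_s(w)=\min_{j<s}p^{-j}v(w_j).\]
Then $v_s(w+\tilde w)\geq\min(v_s(w),v_s(\tilde w))$ and $v_s(w\tilde w)\geq v_s(w)+v_s(\tilde w)$. Also $v_s(pw)=v_{s-1}(w)$ for $s\geq2$.

\begin{lemma}\label{lower}
There is $\xi'\in(\ft'_1)^{\lin}$ with $\xi'(M_2)=0$ and $\xi'(\one)=\varpi'$.
\end{lemma}

\begin{proof}
Let $\beta_n$ be $[\varpi']$ times the map \eqref{taut}. Its zeroth component has the required values, and $v_n\geq\mu_n:=1/\nu-r/q$ on its image. It suffices to lift $\beta_n$ to a $\bbZ_q[\Gamma]$-linear map $M_1\to W(\fO_{K'})$.

Suppose that $j\geq n$ and that $\beta_j:M_1\to W_j(K')$ is $\bbZ_q[\Gamma]$-linear, with $v_j\geq\mu_j$ on its image. Using a basis of $M_1$, lift it to a $\bbZ_q$-linear map $\beta:M_1\to W_{j+1}(K')$ with $v_{j+1}\geq\mu_j$. Then $\gamma_a\beta\gamma_a^{-1}-\beta=\mathsf V^j\circ u_a$, where $(u_a)$ is a cocycle of maps $M_1\to K'$ whose values have valuation at least $p^j\mu_j$. The element $-y^{q-1}$ has trace $1$. So $u=-\sum_a(y+a)^{q-1}u_a$ satisfies $\gamma_au\gamma_a^{-1}=u-u_a$, and $\beta_{j+1}=\beta+\mathsf V^j\circ u$ is $\bbZ_q[\Gamma]$-linear. On its image $v_{j+1}\geq\mu_{j+1}:=\mu_j-r/p^j$.

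By \eqref{numbers}, $\mu_j\geq1/\nu-3r/q\geq0$ for all $j$. So the limit of the $\beta_j$ takes values in $W(\fO_{K'})$.
\end{proof}

\begin{lemma}\label{upper}
Every $\xi$ in $(\ft'_2)^{\lin}$ or in $\ft_2^{\lin}$ satisfies $v(\xi(p\one))\geq c_0$.
\end{lemma}

\begin{proof}
For $1\leq s\leq n$ put
\[\partial_s=\sum_{a\in\bbF_q^\times}[a]^{-(p-1)/p^s}\gamma_a\in\bbZ_q[\Gamma].\]

\emph{Step 1.} We claim that
\begin{equation}\label{gain}
v_s(\partial_sw)\geq v_s(w)+(p-1)r/p^s\qquad\text{for }w\in W_s(K').
\end{equation}
The valuations of $1,y,\dots,y^{q-1}$ are distinct modulo $v(E'^\times)$. So $w$ is a finite sum of elements $\mathsf V^j[zy^i]$ with $z\in\breve E'$, $0\leq i<q$ and $j<s$, each having $v_s\geq v_s(w)$. Since $\partial_s\mathsf V^j[zy^i]=\mathsf V^j([z]\,\partial_{s-j}[y^i])$, it suffices to treat $w=[y^i]$, for all $s$. In the Witt vectors of length $s$ over the perfection of $K'$ we have
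\[\gamma_a[y^i]=\big([y]^{1/p^{s-1}}+[a]^{1/p^{s-1}}\big)^{ip^{s-1}}=\sum_{k\geq0}\binom{ip^{s-1}}{k}[y]^{i-k/p^{s-1}}[a]^{k/p^{s-1}} .\]
In $\partial_s[y^i]$, the sum over $a$ kills the $k$-th term unless $pk\equiv p-1$ modulo $q-1$. The least such $k\geq0$ is $(p-1)q/p$. As $v(y)=-r/q$, this gives \eqref{gain}.

\emph{Step 2.} For $1\leq s\leq n$ let $\phi_s(z)=\mathsf V^s[z^{p^s-1}]=p^s[z]^{1-p^{-s}}$. Then $\phi_s\in M_2$. For $z\neq0$, the substitution $a\mapsto az$ gives
\[(\partial_s\phi_s)(z)=J_s\,p^s[z]^{1-p^{1-s}},\qquad J_s=\sum_{a\neq0}[a]^{-(p-1)/p^s}[1+a]^{1-p^{-s}} .\]
The number $J_s$ is a unit, because modulo $p$
\[J_s^{p^s}\equiv\sum_{a\neq0}a^{1-p}(1+a)^{p^s-1}=-\binom{p^s-1}{p-1}\not\equiv0 .\]
Also $J_1=\sum_{a\neq0}[1+a^{-1}]^{(p-1)/p}=-1$. At $z=0$ the value of $\partial_s\phi_s$ is $p^s\sum_{a\neq0}[a]^{1-p^{1-s}}$. This is $0$ for $s\geq2$ and $p(q-1)$ for $s=1$. Let $\delta_0$ be the characteristic function of $0$, so that $q\delta_0\in M_2$. We have shown that
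\begin{equation}\label{chain}
\partial_s\phi_s=pJ_s\phi_{s-1}\quad(2\leq s\leq n),\qquad\partial_1\phi_1=-p\one+p\,(q\delta_0).
\end{equation}

\emph{Step 3.} Let $\xi\in(\ft'_2)^{\lin}$ be the zeroth component of a $\bbZ_q[\Gamma]$-linear map $\beta:M_2\to W(\fO_{K'})$. By \eqref{gain} and \eqref{chain},
\[v_{s-1}(\beta\phi_{s-1})=v_s(p\,\beta\phi_{s-1})=v_s(\partial_s\beta\phi_s)\geq v_s(\beta\phi_s)+(p-1)r/p^s\]
for $2\leq s\leq n$. The zeroth component of $p\,\beta(q\delta_0)$ vanishes, so also
\[v(\xi(p\one))=v_1(\partial_1\beta\phi_1)\geq v_1(\beta\phi_1)+(p-1)r/p .\]
As $v_n(\beta\phi_n)\geq0$, we obtain $v(\xi(p\one))\geq r\sum_{s=1}^n(p-1)/p^s=c_0$.

\emph{Step 4.} Let $\xi\in\ft_2^{\lin}$. Choose a $\bbZ_q$-linear map $\xi':M_2\to\fO_{K'}$ congruent to $\xi$ modulo $\pi^l$. The invariant of $K/\breve E$ denoted by $h$ in Section \ref{ram} is $\lceil b(1-1/q)\rceil=b<\nu l$. So Theorem \ref{thm:tori}(b) applies to $\breve E,\breve E'$ at level $\nu l$, and shows that $\xi'\in(\ft'_2)^{\lin}\otimes\fO_{K'}$. Hence $v(\xi'(p\one))\geq c_0$ by Step 3. Since $l>c_0$, the same bound holds for $\xi$.
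\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Consider the isogeny $T_1\to T_2$, the endomorphism $\theta$ of $T_1$, and the character $\one:T_1\to\bbG_m$. Put
\[I=\{\xi(\one)\mid\xi\in\ft_1^{\lin}/\pi^m,\ \xi\mapsto0\text{ in }\ft_2/\pi^m\}\subset\fO_{\breve E}/\pi^m .\]
This is an ideal, and we define $I'$ in the same way. By Lemma \ref{lower}, $\varpi'\in I'$. So $I'$ has colength at most $1$.

Over $F$, suppose that $\xi\in\ft_1^{\lin}$ restricts on $M_2$ to $\pi^m\xi_2$ with $\xi_2\in\ft_2$. Then $\xi_2\in\ft_2^{\lin}$ and $p\,\xi(\one)=\pi^m\xi_2(p\one)$. As $v(p)=l$, Lemma \ref{upper} and \eqref{numbers} give
\[v(\xi(\one))\geq m+c_0-l>1/\nu=v(\varpi).\]
So $I$ has colength at least $2$.

Now apply Proposition \ref{encode} to $\tilde K$ and
\[Z=\Res_{E/F}(T_1\times T_1\times T_2\times\bbG_m).\]
As subtori take the four factors, and the graphs of the four homomorphisms out of the first factor: the identity and $\theta$ to the second factor, the isogeny to the third, and $\one$ to the fourth. The resulting group $G$ splits over an at most $h$-ramified extension, and $h(G)=h$ by \eqref{hvalue}.

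Suppose that $\cP^{(m)}\cong\cP'^{(m)}$ over $\fO_{\breve F}/\pi^m$. N\'eron models commute with Weil restriction, so we get isomorphisms of $\fO_{\breve F}/\pi^m$-modules
\[\ft_1/\pi^m\cong\ft'_1/\pi'^m,\qquad\ft_2/\pi^m\cong\ft'_2/\pi'^m,\qquad\fO_{\breve E}/\pi^m\cong\fO_{\breve E'}/\pi'^m\]
that commute with $\theta$, with the isogeny and with $\one$. The submodule $\ft_1^{\lin}/\pi^m$ is the eigenspace of $\theta$ whose eigenvalue is the image of $\theta$ in $\fO_F/\pi^m$, so it is preserved as well. Hence $I$ and $I'$ have the same colength, a contradiction.\qed

\begin{corollary}\label{cor:2m}
Fix a prime $p$ and an integer $m\geq1$. Consider all pairs of $l$-close local fields of residue characteristic $p$, where $l\geq m$, all connected reductive groups that split over an at most $m$-ramified extension, and all facets. Then \eqref{main} holds in all these cases if and only if $l\geq2m$.
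\end{corollary}

\begin{proof}
For such a group $c<m$, so $h(G)=\lceil c\rceil\leq m$, and Theorem \ref{thm:main} applies when $l\geq2m$. If $m\leq l<2m$, apply Theorem \ref{thm:sharp} with $h=l-m+1\leq m$.
\end{proof}

\end{document}
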